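\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Maximizers in higher codimension]
{Existence of maximizers for Stein--Tomas inequalities in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 35A23}
\keywords{Fourier restriction, quadratic surfaces, maximizers, inverse theorems}

\begin{abstract}
We prove that the endpoint Stein--Tomas inequality has maximizers for a large
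class of quadratic surfaces, which contains almost every quadratic surface whose
codimension is smaller than its dimension. We also find a surface of codimension
two, nondegenerate in every normal direction, for which no maximizer exists.
\end{abstract}

\maketitle

\section{Introduction}

Whether the best constant in a Fourier restriction inequality is attained has
been studied in depth for hypersurfaces and for curves. We address this question
for quadratic surfaces of intermediate dimension.

Let $A=(A_1,\dots,A_k)$ be real symmetric $d\times d$ matrices, and write
$A(t)=\sum_jt_jA_j$ for $t\in\R^k$. The extension operator of the surface
\[
 \left\{\left(\xi,-\tfrac12A_1\xi\cdot\xi,\dots,-\tfrac12A_k\xi\cdot\xi\right):
 \xi\in\R^d\right\}\subset\R^{d+k}
\]
is, up to a Fourier transform of the datum, the $k$-parameter unitary group
\[
 U_A(t)=e^{-\frac i2A(t)D\cdot D},\qquad D=-i\nabla .
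\]
The endpoint Stein--Tomas inequality reads
\begin{equation}\label{eq:ST}
 \|U_Af\|_{L^q(\R^{k+d})}\le M_A\|f\|_{L^2(\R^d)},\qquad q=2+\frac{4k}d,
\end{equation}
where $q$ is forced by scaling and $M_A$ is the best constant. A
\emph{maximizer} is a function of norm one which gives equality. A
\emph{maximizing sequence} satisfies $\|f_n\|_2=1$ and $\|U_Af_n\|_q\to M_A$.

Both norms in \eqref{eq:ST} are preserved by the group $\GG_A$ of the maps
\[
 f\mapsto e^{i(\vartheta+v\cdot x)}\lambda^{d/2}\,(U_A(t_0)f)(\lambda x+x_0).
\]
Linear changes of variables also play a role. For $L$ in
$\Gamma=\{L\in GL_d(\R):|\det L|=1\}$, put $\pi_Lf=f\circ L^{-1}$ and
$L\cdot A=(LA_jL^T)_j$. Then
\begin{equation}\label{eq:cov}
 \pi_LU_A(t)=U_{L\cdot A}(t)\pi_L,\qquad M_{L\cdot A}=M_A .
\end{equation}
By a \emph{symmetry} we mean a map $\pi_Lg$ with $g\in\GG_A$ and $L\cdot A=A$.
We work with two assumptions:
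\begin{itemize}
\item[(H1)] $\int_{S^{k-1}}|\det A(\theta)|^{-k/d}\,d\theta<\infty$;
equivalently, the set $\{t:|\det A(t)|\le1\}$ has finite measure;
\item[(H2)] the orbit $\OO(A)=\{L\cdot A:L\in\Gamma\}$ is closed.
\end{itemize}
The first is the classical curvature condition going back to Christ \cite{C1}
and Mockenhaupt \cite{M}. It implies $M_A<\infty$. The second says that the
surface cannot be deformed into an inequivalent one as a limit of volume
preserving changes of $\xi$.

For the paraboloid, existence of maximizers is due to Kunze \cite{K} if $d=1$
and to Shao \cite{S} in general; Foschi \cite{F} identified them for $d=1,2$.
For the saddle in $\R^3$ it follows from the refined estimate of Rogers and
Vargas \cite{RV} and the profile decomposition of Dodson, Marzuola, Pausader
and Spirn \cite{DMPS}; see also \cite{COS}. The cone was treated by Ramos
\cite{R}, and the moment curve by Biswas and Stovall \cite{BS}. For spheres we
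refer to Christ and Shao \cite{CS} and to the compactness criterion of Frank,
Lieb and Sabin \cite{FLS}. The general existence theorems of Fanelli, Vega and
Visciglia concern non-endpoint exponents \cite{FVV1} or data of positive
regularity \cite{FVV2}, so they do not apply to \eqref{eq:ST}. We know of no
general existence result for \eqref{eq:ST} when $k\ge2$.

Our first theorem provides one.

\begin{thm}\label{thm:main}
If $A$ satisfies {\rm(H1)} and {\rm(H2)}, then \eqref{eq:ST} has a maximizer.
Moreover, every maximizing sequence has a subsequence which converges in $L^2$
after applying symmetries.
\end{thm}

\begin{remark}
The main step is an inverse theorem, Proposition \ref{prop:inv}. For
hypersurfaces, such statements are usually derived from bilinear restriction
estimates. We use instead an $L^4$ identity and an elementary lemma on sets of
finite measure.
\end{remark}

\begin{remark}
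Invariant theory was used by Gressman \cite{G2} to study curvature in higher
codimension. The role of (H2) also resembles that of geometric data for the
attainment of Brascamp--Lieb constants \cite{BCCT}.
\end{remark}

For $k=1$ both assumptions hold whenever $A_1$ is invertible. Here are the main
examples with $k\ge2$.

\begin{example}[Generic surfaces]
If the polynomial $\det A(t)$ is nonzero and has no repeated factor, then (H2)
holds, by Lemma \ref{lem:block}. This is the case for almost every $A$, since
the binary form $\det(t_1A_1+t_2A_2)$ generically has simple roots.

If $k<d$, then (H1) also holds for almost every $A$. Indeed, take the entries of
the $A_j$ on and above the diagonal to be independent standard Gaussians. For
$|\theta|=1$ the same is then true of $A(\theta)$. The ratio of its $i$-th and
$(i-1)$-th leading minors is the $i$-th diagonal entry plus a function of the
other entries. Integrating the diagonal entries one at a time, from the last to
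the first, gives $\mathbb E|\det A(\theta)|^{-k/d}\le C$, and Fubini's theorem
applies. Thus \emph{for $2\le k<d$, maximizers exist for almost every $A$}.
\end{example}

\begin{example}[Complex paraboloids and diagonal systems]\label{ex:KN}
If $\sum_jA_j^2$ is a multiple of the identity, then $A$ is a critical point of
the Hilbert--Schmidt norm on $\OO(A)$. An orbit with such a point is closed, by
the real Kempf--Ness theorem \cite{RS}. So Theorem \ref{thm:main} applies to the
complex paraboloid $\{(z,\sum z_i^2)\}\subset\C^{n+1}$, for which
$|\det A(t)|=c|t|^{2n}$.

It also applies to $A(t)=\mathrm{diag}(a_1\cdot t,\dots,a_d\cdot t)$ if $k<d$
and any $k$ of the vectors $a_i\in\R^k$ are independent. Here (H1) holds because
the forms $a_i\cdot\theta$ vanishing at a point of the sphere are part of a
local coordinate system. For (H2), use a diagonal $L$ to make all the $|a_i|$
equal.
\end{example}

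Without (H2) we can still describe all maximizing sequences. Note that
$\det B(t)=\det A(t)$ for $B\in\overline{\OO(A)}$, so that $B$ inherits (H1).

\begin{thm}\label{thm:gen}
Assume {\rm(H1)}, and let $f_n$ be a maximizing sequence. Along a subsequence,
there are $L_n\in\Gamma$ and $g_n\in\GG_A$ such that
\[
 L_n\cdot A\to B,\qquad \pi_{L_n}g_nf_n\to f\quad\text{in }L^2,
\]
where $M_B=M_A$ and $f$ is a maximizer for $B$. All maximizing sequences are
precompact modulo symmetries if and only if
\begin{equation}\label{eq:strict}
 M_B<M_A\qquad\text{for every }B\in\overline{\OO(A)}\setminus\OO(A).
\end{equation}
\end{thm}

Under (H2) condition \eqref{eq:strict} is vacuous, so Theorem \ref{thm:main} is
a special case. The next result shows that (H2) cannot be dropped.

\begin{thm}\label{thm:no}
Let $d=4$, $k=2$, and assume {\rm(H1)}. Then \eqref{eq:ST} has a maximizer if
and only if {\rm(H2)} holds. There is no maximizer for the surface
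\[
 \{(z,w,zw+\bar w^2):z,w\in\C\}\subset\C^3=\R^6,
\]
although its matrices $A(t)$ are invertible for all $t\ne0$.
\end{thm}

\begin{remark}
We do not know whether (H2) is necessary for existence in larger dimensions.
Surfaces which satisfy \eqref{eq:ST} but not (H1) are not treated here.
\end{remark}

Theorem \ref{thm:gen} is proved in Section \ref{sec:proof}, and Theorem
\ref{thm:no} in Section \ref{sec:no}.

\section{Proof of Theorem \ref{thm:gen}}\label{sec:proof}

We assume (H1) throughout. As in \cite{FVV1,FVV2}, we obtain strong convergence
from a nonzero weak limit and almost everywhere convergence of the extensions.
The tool for this is the following version, for varying operators, of a
proposition in \cite{FVV1}.

\begin{prop}\label{prop:BL}
Let $q>2$ and $M>0$, and let $S_n,S:L^2\to L^q$ be linear operators of norm at
most $M$. Suppose that $\|h_n\|_2=1$, $\|S_nh_n\|_q\to M$ and
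$h_n\rightharpoonup h\ne0$. If $S_nh\to Sh$ in $L^q$ and $S_nh_n\to Sh$ a.e.,
then $h_n\to h$ in $L^2$ and $\|Sh\|_q=M$.
\end{prop}

\begin{proof}
By the Br\'ezis--Lieb lemma \cite{BL},
\[
 M^q=\|Sh\|_q^q+\lim_n\|S_n(h_n-h)\|_q^q
 \le M^q\left(\|h\|_2^q+(1-\|h\|_2^2)^{q/2}\right).
\]
Since $q>2$ and $h\ne0$, this forces $\|h\|_2=1$, and both claims follow.
\end{proof}

The second tool is the inverse theorem.

\begin{prop}\label{prop:inv}
For each $\varepsilon>0$ there are $c,R>0$, depending only on $\varepsilon$ and
$A$, with the following property. If $\|f\|_2\le1$ and
$\|U_Af\|_q\ge\varepsilon$, then there are $L\in\Gamma$ and $g\in\GG_A$ such that
\[
 \|L\cdot A\|\le R,\qquad
 \|U_{L\cdot A}\,\pi_Lgf\|_{L^2(\{|t|+|x|\le R\})}\ge c .
\]
\end{prop}

\subsection{Preliminaries}

If $A(t)$ is invertible, the explicit kernel of $U_A(t)$ gives
\begin{equation}\label{eq:ker}
\begin{gathered}
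 |U_A(t)h(A(t)v)|=(2\pi)^{-d/2}|\det A(t)|^{-1/2}\,|W_Ah(t,v)|,\\
 W_Ah(t,v):=\int e^{\frac i2A(t)^{-1}y\cdot y-iv\cdot y}h(y)\,dy .
\end{gathered}
\end{equation}
Hence $\|U_A(t)\|_{1\to\infty}\le|\det A(t)|^{-1/2}$. By interpolation,
\begin{equation}\label{eq:disp}
 \|U_A(t)\|_{q'\to q}\le|\det A(t)|^{-\frac{2k}{dq}} .
\end{equation}
By (H1) and homogeneity, $|\{|\det A(t)|\le s\}|=Cs^{k/d}$. So the right side of
\eqref{eq:disp} lies in $L^{q/2,\infty}(\R^k)$, and the $TT^*$ argument with the
weak Young inequality proves \eqref{eq:ST}.

\begin{lem}\label{lem:conv}
Let $B_n\in\OO(A)$ and $B_n\to B$.
\begin{itemize}
\item[(i)] $M_B\le M_A$, and $U_{B_n}h\to U_Bh$ in $L^q$ for every $h\in L^2$.
\item[(ii)] If $h_n\rightharpoonup h$ in $L^2$, then $U_{B_n}h_n\to U_Bh$ in
$L^2_{\rm loc}(\R^{k+d})$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $h$ be a Schwartz function. By Hausdorff--Young, the convergence holds
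in $L^q_x$ for each $t$. Together with \eqref{eq:disp}, the same inequality gives
\[
 \|U_{B_n}(t)h\|_q^q\le C_h\min\{1,|\det A(t)|^{-2k/d}\}\in L^1(\R^k).
\]
Dominated convergence and density finish the proof, since $M_{B_n}=M_A$.

(ii) The parts with frequencies $|\xi|\le N$ converge pointwise and boundedly.
For the rest we use local smoothing, as in \cite{KPV}. Fix a unit vector
$\theta$ with $\det A(\theta)\ne0$. The matrices $B_n(\theta)^{-1}$ are bounded.
So $\{|\xi|>N\}$ splits into $2d$ sets, on each of which
$\pm(B_n(\theta)\xi)_j\ge cN$ for a fixed index $j$ and a fixed sign. On such a
set, $\xi_j\mapsto\frac12B_n(\theta)\xi\cdot\xi$ is injective, with derivative
at least $cN$ in modulus. If $\widehat\phi$ is supported there, this change of
variable and Plancherel's theorem give
\[
 \int|U_{B_n}(t_0+s\theta)\phi(x)|^2\,ds\prod_{i\ne j}dx_i
 \le CN^{-1}\|\phi\|_2^2
\]
for all $t_0$ and $x_j$. Integrating in $x_j$ and in $t_0\in\theta^\perp$, we
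see that the high frequencies contribute $O(N^{-1/2})$ to the $L^2$ norm on any
fixed ball, uniformly in $n$. The same holds for $B$.
\end{proof}

The next lemma produces the linear map in Proposition \ref{prop:inv}. Its proof
uses dependent random choice and is related to Christ's analysis of
quasiextremals \cite{C2}. For determinant estimates like \eqref{eq:det}, see
\cite{G1}.

\begin{lem}\label{lem:set}
For each $K\ge1$ there is $K'=K'(K,d)$ with the following property. Let
$\Omega\subset\R^d$ satisfy $|\Omega|\le K$, and let $S$ be a matrix with
$|\det S|\ge1/K$. If
\[
 \left|\{(x,y,z)\in\Omega^3:|S(y-x)\cdot(z-x)|\le1\}\right|\ge1/K,
\]
then some parallelepiped $P$ satisfies $|P|\le K'$ and $|P\cap\Omega|\ge1/K'$.
\end{lem}

\begin{proof}
We first show that, if $0\le w\le b$ on $\R^n$ and $\int w\le1$, then
\begin{equation}\label{eq:det}
 \int_{|\det(z_1,\dots,z_n)|\le\gamma/b}\ \prod_{i=1}^nw(z_i)\,dz_i
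 \le\eta_n(\gamma),
\end{equation}
where $\eta_1(\gamma)=2\gamma$ and
$\eta_n(\gamma)=n\eta_{n-1}(\sqrt\gamma)+2n\sqrt\gamma$. The case $n=1$ is
clear. For $n\ge2$ write $z_i=(z_i',\zeta_i)$ and $m(z')=\int w(z',\zeta)\,d\zeta$.
At the cost of a factor $n$, we restrict to the region where
$m(z_i')\le m(z_n')$ for all $i$. The determinant is affine in $\zeta_n$, with
slope $\Delta=\det(z_1',\dots,z_{n-1}')$. The part where
$|\Delta|\le\sqrt\gamma/m(z_n')$ contributes at most $\eta_{n-1}(\sqrt\gamma)$,
by the inductive hypothesis for $m1_{\{m\le m(z_n')\}}$ with $z_n'$ fixed.
Elsewhere $\zeta_n$ lies in an interval of length at most
$2\sqrt\gamma\,m(z_n')/b$, so that part contributes at most $2\sqrt\gamma$. This
proves \eqref{eq:det}.

For some $x$, the admissible pairs $(y,z)$ have measure at least $K^{-2}$.
Translate so that $x=0$. For $\mathbf z=(z_1,\dots,z_d)$ let
$P_{\mathbf z}=\{y:|Sy\cdot z_i|\le1\text{ for all }i\}$. By H\"older's
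inequality,
\[
 \int_{\Omega^d}|\Omega\cap P_{\mathbf z}|\,d\mathbf z
 =\int_\Omega|\{z\in\Omega:|Sy\cdot z|\le1\}|^d\,dy\ge K^{1-3d}.
\]
By \eqref{eq:det} with $w=1_\Omega/K$ and $b=1$, the tuples with
$|\det\mathbf z|\le\gamma$ contribute at most $K^{d+1}\eta_d(\gamma)$. This is
less than $\frac12K^{1-3d}$ for a small $\gamma=\gamma(K,d)$. Hence some
$\mathbf z$ satisfies
\[
 |\Omega\cap P_{\mathbf z}|\ge\tfrac12K^{1-4d},\qquad
 |P_{\mathbf z}|=\frac{2^d}{|\det S\det\mathbf z|}\le\frac{2^dK}\gamma.
 \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:inv}}

Implicit constants depend only on $A$ and $\varepsilon$. We write $Tf=U_Af=u$.
We may apply elements of $\GG_A$ and maps $\pi_L$ in any order, because
$\pi_L\GG_A\pi_L^{-1}=\GG_{L\cdot A}$.

\medskip\noindent
\emph{Step 1: after a dilation, $|u|\gtrsim1$ on a set $E$ of measure one.}
We follow the bilinear argument of Keel and Tao \cite{KT}; see also \cite{BaS}.
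Let $D_j=\{\tau:2^{jd}\le|\det A(\tau)|<2^{(j+1)d}\}=2^jD_0$, and decompose
\[
 TT^*=\sum_{j\in\Z}T_j,\qquad T_jF(t)=\int_{D_j}U_A(\tau)F(t-\tau)\,d\tau .
\]
The operator $T_0$ is bounded on $L^2$, since $|D_0|<\infty$, and from $L^1$ to
$L^\infty$. The dual of \eqref{eq:ST} gives
\[
 \|T_0F(t)\|_2^{q'}\lesssim\int_{D_0}\|F(t-\tau)\|_{q'}^{q'}\,d\tau .
\]
By Young's inequality $T_0$ maps $L^{q'}$ to $L^2$, and by duality it maps $L^2$
to $L^q$.

The point $(\frac1{q'},\frac1{q'})$ is interior to the convex hull of
$(\frac12,\frac12)$, $(1,1)$, $(\frac1{q'},\frac12)$ and $(\frac12,\frac1{q'})$.
Taking geometric means of the four bounds and rescaling, we obtain, for
$|F|\le1_E$ and $|G|\le1_{E'}$,
\[
 |\langle T_jF,G\rangle|\lesssim(|E||E'|)^{1/q'}
 \beta(2^{-j\nu}|E|)\,\beta(2^{-j\nu}|E'|).
\]
Here $\nu=k+\frac d2$ and $\beta(s)=\min(s,s^{-1})^{2a}$ for some $a>0$. Summing
in $j$,
\begin{equation}\label{eq:orth}
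 |\langle T^*F,T^*G\rangle|\lesssim(|E||E'|)^{1/q'}
 \min\left(\frac{|E|}{|E'|},\frac{|E'|}{|E|}\right)^a .
\end{equation}

Let $u^*$ be the decreasing rearrangement of $u$, and put $c_l=2^{l/q}u^*(2^l)$
for $l\in\Z$. Choose a set $E^l$ of measure $2^l$ on which $|u|\ge u^*(2^l)$,
and let $\phi_l=2^{-l/q'}T^*(1_{E^l}\sgn u)$. Then $\langle f,\phi_l\rangle\ge c_l$.
By \eqref{eq:orth}, the Gram matrix of the $\phi_l$ is bounded on $\ell^2$, so
$\sum c_l^2\lesssim1$. Since $\varepsilon^q\le\|u\|_q^q\le\sum c_l^q$ and $q>2$,
some $c_l$ is $\gtrsim1$. A dilation gives the claim.

\medskip\noindent
\emph{Step 2: choice of an initial time.}
Let $H=1_E\sgn u$ and $E_t=\{x:(t,x)\in E\}$. Since $\|u(t)\|_2\le1$, we have
$|E_t|\lesssim1$. Moreover
\[
 1\lesssim|\langle f,T^*H\rangle|^2
 \le\iint|\langle U_A(t-s)H(s),H(t)\rangle|\,ds\,dt .
\]
The region $|\det A(t-s)|>\rho$ contributes at most $\rho^{-1/2}$. For any
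$Y\subset\R^k$, the region $t-s\in Y$ contributes at most $|Y|$. Put
\[
 \Theta=\{\theta\in S^{k-1}:|\det A(\theta)|\ge\delta\},\qquad
 Z=\{r\theta:\delta\le r\le\delta^{-1},\ \theta\in\Theta\}.
\]
By (H1), the measure of $\{|\det A|\le\rho\}\setminus Z$ tends to zero with
$\delta$. Fixing first $\rho$ large and then $\delta$ small, we get
\[
 \int I(s)\,ds\gtrsim1,\qquad
 I(s):=\int_{s+Z}\int_{E_t}|U_A(t-s)H(s)|\,dx\,dt .
\]

Let $e(s)=\int_{s+Z}|E_t|\,dt$. Then $I(s)\lesssim|E_s|\,e(s)$ and $\int e=|Z|$.
So the set $\{e\le\kappa_0\}$ contributes $O(\kappa_0)$ to $\int I$, while its
complement has measure $O(1/\kappa_0)$. With $\kappa_0$ small, this shows that
$I(s)\gtrsim1$ for some $s$. Translate time so that $s=0$, set $h=H(0)$ and
$\Omega=E_0$, and then replace $E$ by $E\cap(Z\times\R^d)$. We have
\begin{equation}\label{eq:h}
 |h|\le1_\Omega,\qquad|\Omega|\lesssim1,\qquad\int_E|U_Ah|\ge c_*\gtrsim1 .
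\end{equation}

\medskip\noindent
\emph{Step 3: a parallelepiped.}
For $\Omega'\subset\R^d$ of finite measure, define
\[
 \Lambda(\Omega')=\int_\Theta\left|\{(x,y,z)\in(\Omega')^3:
 |A(\theta)^{-1}(y-x)\cdot(z-x)|\le1\}\right|d\theta .
\]
Let $|\phi|\le1_{\Omega'}$. For $\theta\in\Theta$ and $\sigma\ne0$, Plancherel's
theorem shows that $\|W_A\phi(\theta/\sigma,\cdot)\|_4^4$ equals
\[
 (2\pi)^d\iiint\phi(x)\overline{\phi(y)\phi(z)}\phi(y+z-x)\,
 e^{i\sigma A(\theta)^{-1}(y-x)\cdot(z-x)}\,dx\,dy\,dz .
\]
Integrate in $\sigma$ against a Schwartz function $\psi\ge1_{[\delta,1/\delta]}$
whose Fourier transform is supported in $[-1,1]$, and then integrate in
$\theta$. By \eqref{eq:ker} and $|E|\le1$,
\begin{equation}\label{eq:L4}
 \int_E|U_A\phi|\le\|U_A\phi\|_{L^4(Z\times\R^d)}\lesssim\Lambda(\Omega')^{1/4}.
\end{equation}

Fix $\kappa>0$ such that $\Lambda(\Omega')\le\kappa$ makes the left side at most
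$c_*/2$. Start with $\Omega'=\Omega$. As long as $\Lambda(\Omega')>\kappa$,
Lemma \ref{lem:set} applies with $S=A(\theta)^{-1}$ for some $\theta\in\Theta$,
and we remove the resulting parallelepiped from $\Omega'$. Each step removes
measure $\gtrsim1$, so the process stops after $O(1)$ steps. By \eqref{eq:h} and
the triangle inequality, one of the removed pieces $\Omega_1$ satisfies
\begin{equation}\label{eq:h1}
 \int_E|U_Ah_1|\gtrsim1,\qquad h_1:=h1_{\Omega_1}.
\end{equation}
It lies in a parallelepiped $P$ with $|P|\sim1$, and \eqref{eq:L4} gives
$\Lambda(P)\gtrsim1$.

\medskip\noindent
\emph{Step 4: the linear map.}
Write $P=x_0+\ell L^{-1}[-1,1]^d$ with $\ell\sim1$ and $L\in\Gamma$, and let
$B=L\cdot A$. Thus $B(\theta)^{-1}=L^{-T}A(\theta)^{-1}L^{-1}$. Since
$\Lambda(P)\gtrsim1$, there is a set of $\theta\in\Theta$ of measure $\gtrsim1$
for which the polynomial
\[
 (x,y,z)\mapsto B(\theta)^{-1}(y-x)\cdot(z-x)
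\]
is $O(1)$ on a subset of $[-1,1]^{3d}$ of measure $\gtrsim1$. Its coefficients
are then $O(1)$: otherwise, normalizing and passing to a limit, we would find a
nonzero polynomial vanishing on a set of positive measure. So
$\|B(\theta)^{-1}\|\lesssim1$ for these $\theta$. As
$|\det B(\theta)|=|\det A(\theta)|\lesssim1$, Cramer's rule gives
$\|B(\theta)\|\lesssim1$. The same argument, applied to the linear function
$\theta\mapsto B(\theta)$ on the sphere, yields
\begin{equation}\label{eq:B}
 \|B\|\lesssim1 .
\end{equation}

\medskip\noindent
\emph{Step 5: the modulation.}
Apply the change of variables $x\mapsto L(x-x_0)$ to $f$, $u$, $h_1$ and $E$. By
\eqref{eq:cov} this replaces $A$ by $B$, and now $|h_1|\le1_{[-\ell,\ell]^d}$.
Let $Z'$ be a fixed bounded neighborhood of $Z$ on which
$|\det B(t)|=|\det A(t)|\gtrsim1$. By \eqref{eq:B}, the function $W_Bh_1$ and
its gradient are $O(1)$ on $Z'\times\R^d$. By Plancherel's theorem, so is its
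$L^2$ norm there.

From \eqref{eq:ker} and \eqref{eq:h1} we obtain a set
$E'\subset\{(t,v):(t,B(t)v)\in E\}$ of measure $\gtrsim1$ on which
$|W_Bh_1|\gtrsim1$. This lower bound persists on a ball of radius $\gtrsim1$
around each point of $E'$. The $L^2$ bound then shows that a $1$-separated
subset of $E'$ has $O(1)$ points, so $E'$ is covered by $O(1)$ unit balls. Hence,
for some $v_0\in\R^d$ and $C\lesssim1$,
\[
 \left|E\cap\{|x-B(t)v_0|\le C\}\right|\gtrsim1 .
\]
Recall that $|u|\gtrsim1$ and $|t|\lesssim1$ on $E$. Since
\[
 |U_B(t)(e^{-iv_0\cdot x}f)|(x)=|u(t,x+B(t)v_0)|,
\]
the proposition follows. \qed

\subsection{Proof of Theorem \ref{thm:gen}}

Apply Proposition \ref{prop:inv} to $f_n$ with $\varepsilon=M_A/2$. Along a
subsequence, $B_n=L_n\cdot A$ converges to some $B$, and
$h_n=\pi_{L_n}g_nf_n$ converges weakly to some $f$. By Lemma
\ref{lem:conv}(ii), we have $f\ne0$ and, along a further subsequence,
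$U_{B_n}h_n\to U_Bf$ almost everywhere. By Lemma \ref{lem:conv}(i), Proposition
\ref{prop:BL} applies with $M=M_A$. Thus $h_n\to f$ and
$\|U_Bf\|_q=M_A\ge M_B$. This is the first assertion.

For the second we use two standard facts. The orbit $\OO(A)$ is semialgebraic
and homogeneous, hence open in its closure. It is therefore locally compact, and
by Baire's theorem the map $L\mapsto L\cdot A$ is open from $\Gamma$ onto
$\OO(A)$.

If \eqref{eq:strict} holds, then $B=L\cdot A$ for some $L$. So there are
$L_n'\to L$ with $L_n'\cdot A=L_n\cdot A$. The matrices $O_n=(L_n')^{-1}L_n$ fix
$A$, and $\pi_{O_n}g_nf_n\to\pi_L^{-1}f$, as required.

Conversely, suppose that $M_B=M_A$ for some $B$ in the closed invariant set
$\overline{\OO(A)}\setminus\OO(A)$. Applying the first assertion to $B$, we may
assume that $B$ has a maximizer $f$. Take $L_n\cdot A\to B$. By Lemma
\ref{lem:conv}(i), $f_n=\pi_{L_n}^{-1}f$ is a maximizing sequence for $A$. For
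any symmetries $\pi_{O_n}g_n$, the Fourier transform of $\pi_{O_n}g_nf_n$ has
modulus
\[
 |\det K_n|^{1/2}|\widehat f(K_n^T\xi+v_n)|,\qquad K_n=\lambda_n^{-1}O_nL_n^{-1}.
\]
These functions tend weakly to zero if $K_n$ leaves every compact subset of
$GL_d(\R)$. Indeed, if $\widehat f$ and the test function are bounded with
compact support, the pairing is $O(\prod_i\min(s_i,s_i^{-1})^{1/2})$, where the
$s_i$ are the singular values of $K_n$; the general case follows by density. So,
if a subsequence of $\pi_{O_n}g_nf_n$ converged, $L_nO_n^{-1}$ would have a
limit point $L\in\Gamma$. Then $B=L\cdot A\in\OO(A)$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:no}}\label{sec:no}

We first record the algebraic structure forced by the failure of (H2).

\begin{lem}\label{lem:block}
Let $d,k$ be arbitrary and $\det A\not\equiv0$. If {\rm(H2)} fails, then there
is $1\le m\le d/2$ such that, in some orthonormal basis,
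\[
 A(t)_{ij}=0\qquad\text{for all }t\text{ and all }i\le m,\ j\le d-m .
\]
In particular $(\det C(t))^2$ divides $\det A(t)$, where $C(t)$ is the upper
right $m\times m$ block.
\end{lem}

\begin{proof}
There are $L_n\in\Gamma$ with $\|L_n\|\to\infty$ and $L_n\cdot A$ bounded. Write
$L_n=R_n\,\mathrm{diag}(s_1,\dots,s_d)\,R_n'$, where $R_n,R_n'$ are orthogonal
and $s_1\ge\dots\ge s_d>0$ depend on $n$. We pass to subsequences freely. Let
$R_n'\to R'$, and put $A'=R'\cdot A$. Since $s_is_j(R_n'\cdot A)_{ij}$ is
bounded, $A'_{ij}=0$ whenever $s_is_j\to\infty$.

If $s_is_{d+1-i}\to\infty$ for some $i$, then $A'(t)$ has an $i\times(d+1-i)$
zero block, and $\det A\equiv0$. So the numbers $s_is_{d+1-i}$ are bounded. Their
product is one, so each is comparable to one. In particular
$s_{\lfloor d/2\rfloor+1}$ is bounded. Since $s_1\to\infty$, we have
$s_m/s_{m+1}\to\infty$ for some $m\le d/2$. Then
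$s_ms_{d-m}\sim s_m/s_{m+1}\to\infty$, which gives the zero block. The last
assertion follows from the symmetry of $A'(t)$.
\end{proof}

\subsection{Reduction to one surface}

Let $d=4$ and $k=2$, and suppose that (H1) holds and (H2) fails. By (H1) and
Lemma \ref{lem:block}, $|\det C|^{-1}$ is integrable on the circle. So $C(t)$ is
invertible for $t\ne0$, and $m=2$. Write $\xi=(z,w)\in\R^2\times\R^2$ and
$C(t)=C_1(t_1+t_2J)$. As $J$ has no real eigenvalue, we can identify the
$w$-plane with $\C$ so that $J$ is multiplication by a nonreal number.

Invertible linear changes of $t$ and $\xi$ affect neither (H2) nor the existence
of maximizers. After such changes, with $t,z,w\in\C$,
\[
 -\tfrac12A(t)\xi\cdot\xi
 =\re\left[t\,(zw+\alpha_1w^2+\alpha_2w\bar w+\alpha_3\bar w^2)\right].
\]
Replacing $z$ by $z-\alpha_1w-\alpha_2\bar w$ removes $\alpha_1$ and $\alpha_2$.
If $\alpha_3=0$, then (H2) holds by the criterion in Example \ref{ex:KN}. So
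$\alpha_3\ne0$, and rescaling $z$ and $t$ gives $\alpha_3=1$. In view of Theorem
\ref{thm:main}, it remains to show that this surface has no maximizer.

\subsection{Nonexistence}

For $\epsilon\ge0$ let $A^\epsilon$ correspond to $\re[t(zw+\epsilon\bar w^2)]$.
Then $|\det A^\epsilon(t)|=|t|^4$ and $q=4$. The substitution
$(z,w)\mapsto(\epsilon^{-1/2}z,\epsilon^{1/2}w)$ shows that
$A^\epsilon\in\OO(A^1)$ for $\epsilon>0$. So $M_{A^0}\le M_{A^1}$ by Lemma
\ref{lem:conv}(i).

Write the duality as $x\cdot\xi=\re(x_1z+x_2w)$, and let $g$ be the unitary
Fourier transform of $f$ in $x_2$ only. Then
\[
 U_{A^\epsilon}(t)f(x)
 =c\int_\C e^{i\re(x_2w+\epsilon t\bar w^2)}g(x_1+tw,w)\,dw .
\]
Put $\tau=(t,1)\in\C^2$. By Plancherel's theorem in $x_2$, the quantity
$\Phi_\epsilon(g):=\|U_{A^\epsilon}f\|_4^4$ equals
\[
 c'\int g(p)\,\overline{g(p+a\tau)\,g(p+b\tau)}\,g(p+a\tau+b\tau)\,
 e^{2i\epsilon\re(t\bar a\bar b)}\,dp\,dt\,da\,db ,
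\]
with $p\in\C^2$ and $t,a,b\in\C$. The integral converges absolutely, since
$\Phi_0(|g|)<\infty$, and $\Phi_1(g)\le\Phi_0(|g|)$.

Suppose that $f$ is a maximizer for $A^1$. Since $M_{A^0}\le M_{A^1}$, we must
have $\Phi_1(g)=\Phi_0(|g|)$. So the integrand of $\Phi_1(g)$ is nonnegative
almost everywhere. Write $g=|g|e^{i\varphi}$, and change variables to $v=a\tau$
and $\beta=b/a$. Then $t\bar a\bar b=\bar\beta\,\omega(v)$, where
\[
 \omega(v_1,v_2)=v_1\bar v_2^{\,2}/v_2 .
\]
For almost every $(p,v,\beta)$ we obtain, modulo $2\pi$,
\begin{equation}\label{eq:phase}
 \varphi(p+v+\beta v)-\varphi(p+v)-\varphi(p+\beta v)+\varphi(p)
 \equiv-2\re(\bar\beta\,\omega(v)),
\end{equation}
provided that $g\ne0$ at the four points involved.

Fix $\beta$ such that this holds for almost every $(p,v)$, both for $\beta$ and
for $1-\beta$. Adding \eqref{eq:phase} at $(p-v,v,\beta)$ and at
$(p-v+\beta v,v,1-\beta)$ gives
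\begin{equation}\label{eq:second}
 \Delta_v\varphi(p):=\varphi(p+v)+\varphi(p-v)-2\varphi(p)\equiv-2\re\omega(v)
\end{equation}
for almost every $(p,v)$, provided that $g\ne0$ at the five points involved. On
the other hand, every function satisfies
\[
 \Delta_{v+v'}\varphi(p)+\Delta_{v-v'}\varphi(p)
 =\Delta_v\varphi(p+v')+\Delta_v\varphi(p-v')+2\Delta_{v'}\varphi(p).
\]
If $v,v'$ are small, there is a set of $p$ of positive measure for which $g$ is
nonzero at all the finitely many points needed to apply \eqref{eq:second} to
these five terms. This follows from the continuity of translations in $L^1$.
Hence
\[
 \re\left[\omega(v+v')+\omega(v-v')-2\omega(v)-2\omega(v')\right]\in\pi\Z
\]
for almost every small $(v,v')$. The left side is continuous near $v=(s,s)$,
$v'=(0,is)$, where it equals $-4s^2$. For small $s>0$ this is a contradiction.
\qed

\end{document}
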